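\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\vE}{\mathcal E}
\newcommand{\vM}{\mathcal M}
\newcommand{\vO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Kramers' law for resonances]{Kramers' law for the resonances of the Kramers-Fokker-Planck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-lying resonances of the Kramers-Fokker-Planck operator with a decaying force, at fixed friction and low temperature. We treat long-range forces satisfying a virial condition, in every dimension, and short-range forces which are repulsive at infinity, in dimensions $n\ge3$. Each metastable well produces exactly one resonance near the real axis. The real parts obey Kramers' law with the sharp prefactor, and they are the decay rates of the metastable states up to exponentially small errors. For a short-range potential with one well we compute the leading term of the imaginary part, which does not vanish. For slowly decaying forces the imaginary parts are at most doubly exponentially small.
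\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle leaves a deep potential well after an exponentially long time, at a rate computed by Kramers \cite{kr}. In a confining potential such rates are the small eigenvalues of the generator. Their sharp asymptotics, the Eyring-Kramers law, was proved in \cite{bgk,hkn} for the overdamped dynamics and in \cite{hhs,blm}, following \cite{hss}, for the Kramers-Fokker-Planck (KFP) operator. See \cite{lrs} for transition times. These spectral results require a force bounded away from zero at infinity. If the force tends to zero, the essential spectrum fills $[0,\infty[$ and the rates cannot be isolated eigenvalues. X.~P.~Wang \cite{w} recently defined the resonances of the KFP operator for such forces. He proposed to read the escape rates from their real parts, and left the low-temperature limit for further study. We prove that this interpretation is correct, and we also study the imaginary parts.

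Consider the Langevin equation in $\bR^{2n}$ with fixed friction $\gamma>0$ and small temperature $h$,
\[
dx=v\,dt,\qquad dv=-\na V(x)\,dt-\gamma v\,dt+\sqrt{2\gamma h}\,dB_t .
\]
Let $\mathfrak m(v)=(2\pi h)^{-n/4}e^{-|v|^2/4h}$ and $M=e^{-V(x)/2h}\mathfrak m(v)$. If the density of the process is written as $Mu$, then $\partial_tu+Pu=0$, where
\[
P=\gamma H_0+v\cdot\na_x-\na V(x)\cdot\na_v,\qquad H_0=-h\Delta_v+\frac{|v|^2}{4h}-\frac n2 .
\]
We assume that $V$ is a real Morse function with at least one local minimum, and that for some $a_0,\rho>0$ it has a holomorphic extension satisfying
\begin{equation}\label{ass}
|\na V(\zeta)|\le C\w{\Re\zeta}^{-\rho},\qquad \zeta\in\bC^n,\quad |\Im\zeta|<a_0\w{\Re\zeta}.
\end{equation}
We also assume one of the following conditions, with some $R_0,c>0$:
\begin{enumerate}
\item[(L)] $n\ge1$, $0<\rho\le1$, and $x\cdot\na(|\na V|^2)\le-c|x|^{-2\rho}$ for $|x|\ge R_0$;
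\item[(S)] $n\ge3$, $\rho>1$, and $x\cdot\na V<0$ for $|x|\ge R_0$.
\end{enumerate}
In case (S), $V$ has a limit at infinity, which we take to be $0$. For example, one can dig wells by adding finitely many Gaussians to $\pm\w x^r$ with $0<r<1$, to $\pm\log\w x$, or, when $n\ge3$, to $\w x^{-r}$ with $r>0$.

Let $U_\theta f(x,v)=e^{n\theta/2}f(e^\theta x,v)$ and $P(\theta)=U_\theta PU_\theta^{-1}$. We use the following results of \cite[Sections 2 and 3]{w}, which apply after rescaling $x$ and $v$. For $|\Im\theta|$ less than a constant depending on $a_0$, $P(\theta)$ is a holomorphic family of type (A) in $L^2(\bR^{2n})$, with domain $\mathcal D=D(H_0)\cap D(v\cdot\na_x)$ and core $\mathcal S(\bR^{2n})$. It is a relatively compact perturbation of the free operator, whose spectrum consists of the half-lines $\gamma k+e^{-2i\Im\theta}[0,\infty[$, $k\in\mathbb N$. For $\Im\theta>0$, the eigenvalues of $P(\theta)$ in the upper half-plane are those of $P$. Its eigenvalues in $\{-2\Im\theta<\arg z\le0\}$ off these half-lines do not depend on $\theta$. They are the \emph{resonances} of $P$, and are counted with algebraic multiplicity.

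We now describe Kramers' master equation. Order the $N$ local minima of $V$ so that their values are non-decreasing. For a minimum $m$, let $\sigma(m)$ be the supremum of the $t>V(m)$ such that the component of $\{V<t\}$ containing $m$ is bounded and contains no earlier minimum. The \emph{well} $\vO_m$ is the component of $\{V<\sigma(m)\}$ containing $m$. A critical point $y$ of index one is a \emph{separating saddle} if the two local components of $\{V<V(y)\}$ at $y$ lie in distinct components $F_y^\pm$ of this set. Let $m_y^\pm$ be the first minimum in $F_y^\pm$ if $F_y^\pm$ is bounded, and $m_y^\pm=\infty$ otherwise. Denote by $-\omega_y^2$ the negative eigenvalue of $V''(y)$, and set
\begin{gather*}
\mu_y=\frac{\sqrt{\gamma^2+4\omega_y^2}-\gamma}2,\\
Z_m=\frac{(2\pi h)^{n/2}e^{-V(m)/h}}{\sqrt{\det V''(m)}},\qquad
\kappa_y=\frac{\mu_y}{2\pi}\,\frac{(2\pi h)^{n/2}e^{-V(y)/h}}{\sqrt{|\det V''(y)|}} .
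\end{gather*}
For a function $f$ on the set of minima, extended by $f(\infty)=0$, let
\[
\vE(f)=\sum_{y\ \rm separating}\kappa_y|f(m_y^+)-f(m_y^-)|^2,\qquad \vM(f)=\sum_mZ_m|f(m)|^2 .
\]
The \emph{Kramers rates} $\lambda_1\le\dots\le\lambda_{N'}$ are the nonzero eigenvalues of $\vE$ with respect to $\vM$. By Lemma \ref{lem-top}, $N'=N-1$ if $V\to+\infty$ at infinity, and $N'=N$ otherwise. The rates have the orders of magnitude $e^{-(\sigma(m)-V(m))/h}$, $\sigma(m)<\infty$.

\begin{theorem}\label{th1}
Assume \eqref{ass} and either {\rm (L)} or {\rm (S)}. There exist $\nu,\nu',c>0$ such that the following holds for $h$ small enough.

{\rm (a)} $P$ has exactly $N'$ resonances in $\{0<|z|<h^{\nu'},\ -h^\nu<\arg z\le0\}$. They can be numbered so that
\[
\Re z_j=\lambda_j\,(1+O(h)),\qquad |\Im z_j|\le e^{-c/h}\Re z_j .
\]

{\rm (b)} For each $j$ there is a unit vector $u_j$ in the span of the local Gibbs states $1_{\vO_m}(x)M$ such that
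\[
\sup_{t\ge0}\big\|e^{-tP}u_j-e^{-t\Re z_j}u_j\big\|\le e^{-c/h}.
\]
\end{theorem}

No genericity of the critical values is needed. If there is one minimum $m$ and $V$ does not tend to $+\infty$, there is one resonance $z$, and
\begin{equation}\label{kramers}
\Re z=(1+O(h))\sum_{y}\frac{\mu_y}{2\pi}\sqrt{\frac{\det V''(m)}{|\det V''(y)|}}\ e^{-(V(y)-V(m))/h},
\end{equation}
the sum running over the separating saddles in $\partial\vO_m$. This is Kramers' formula. By (b), a particle started from the Gibbs distribution in $\vO_m$ is found in $\vO_m$ at time $t$ with probability $e^{-t\Re z}+O(e^{-c/h})$, uniformly in $t$.

\begin{theorem}\label{th2}
{\rm (a)} Assume \eqref{ass} and {\rm (S)}, and that $V$ has only one local minimum $m$. Then the resonance \eqref{kramers} satisfies
\[
\Im z=-\frac{\pi}{\Gamma(n/2)}\Big(\frac\gamma2\Big)^{n/2}\frac{e^{-V(m)/h}}{\sqrt{\det V''(m)}}\,(\Re z)^{1+n/2}\,(1+O(h)).
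\]

{\rm (b)} Assume \eqref{ass} and {\rm (L)} with $\rho<1$. Then there is $C>0$ such that
\[
|\Im z_j|\le\exp\big(-h^C\lambda_j^{-(1-\rho)/2\rho}\big),\qquad 1\le j\le N' .
\]
\end{theorem}

Part (a) is a golden rule. It can be written $\Im z\sim-\pi D_0(\lambda)\lambda^2Z_m$, where $\lambda=\Re z$ and $D_0$ is the density of states of the free diffusion $-\frac h\gamma\Delta$. In particular $z$ is not an embedded eigenvalue.

Two earlier works are close to ours. Klein and Zitt \cite{kz} studied the overdamped generator, which is elliptic and self-adjoint, for potentials growing like $|x|^r$, $0<r<1$, with wells of distinct depths. Assuming analyticity only near infinity, they constructed resonances, found the logarithmic asymptotics of their real parts, and showed that their imaginary parts are smaller than any exponential. Wang \cite{w2} related the resonances of the KFP operator to those of Witten Laplacians as $\gamma\to\infty$ at fixed temperature. To our knowledge, no low-temperature asymptotics of KFP resonances was known at fixed friction.

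The main difficulty is that the resonances are exponentially close to the threshold $0$, so that there is no spectral gap. Moreover the usual exterior distortion is not available for $n\ge2$ (see \cite[Section 4]{w}). We use instead global dilations whose angle is a power of $h$. As for shape resonances \cite{hs,cdks}, we first fill the wells. Two moment equations then reduce the resolvent estimates to estimates for the dilated Witten Laplacian. The three lines theorem allows us to make the exponentially precise computations for the undilated operator at negative energies, where quasimodes and positivity are available. This step is in the spirit of the semiclassical maximum principle of \cite{tz}.

Several tools come from earlier work. The labelling of the wells is adapted from \cite{hkn,hhs}, and the Gaussian quasimodes are those of \cite{blm}. The symmetry $v\mapsto-v$ is used as in \cite{hhs}. For $H^{-1}$ estimates, Schur complements and Hardy inequalities in hypocoercivity, see \cite{aamn,bfls,bdz}. The virial condition in (L) is familiar from the low-energy theory of Schr\"odinger operators \cite{na}.

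Section 2 contains the resolvent estimates and Section 3 the quasimodes. Theorem \ref{th1} is proved in Section 4 and Theorem \ref{th2} in Section 5.

\medskip
\noindent\emph{Notation.} The operator $P$ is unitarily equivalent to $\gamma$ times the operator with friction $1$ and potential $V(\cdot/\gamma)$. Our statements are compatible with this scaling, so we take $\gamma=1$. We write $X\lesssim X'$ if $X\le Ch^{-C}X'$, and $X=\widetilde O(X')$ if $|X|\lesssim X'$. The symbols $O$ and $\asymp$ involve constants independent of $h$. The scalar product $\w{\cdot,\cdot}$ is antilinear in its first argument. Let $Ju(x,v)=u(x,-v)$ and $[u,u']=\int(Ju)u'\,dxdv$. The operator $P(\theta)$ is symmetric for this bilinear form. For finite families of functions, $[\cdot,\cdot]$ denotes the matrix of pairings. For a matrix $A$ we write $A(\bc)=\bar\bc\cdot A\bc$.

\section{Resolvent estimates near the first threshold}

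Set $a=\sqrt h\,\na_v+v/(2\sqrt h)$ and
\[
d_\theta=e^{-\theta}\sqrt h\,\na_x+\frac{(\na V)(e^\theta x)}{2\sqrt h},\qquad d=d_0 .
\]
If $d_\theta^t$ is the formal transpose of $d_\theta$, then
\[
H_0=a^*\cdot a,\qquad P(\theta)=H_0+a^*\cdot d_\theta-d_\theta^t\cdot a .
\]
For $u\in L^2(\bR^{2n})$ let $u_0=\int u\,\mathfrak m\,dv$, $u_1=(au)_0$ and $u_2=(a\otimes a\,u)_0$. We identify a function $p(x)$ with $p\,\mathfrak m$, and set $\Pi u=u_0$. One has $\|u_1\|\le C\|u\|$ and
\[
\|u-\Pi u\|+\|u_1\|+\|u_2\|\le C\|au\|.
\]

Choose $a_1$ such that $|V(x)-V(m)|\le a_1|x-m|^2$ for all $x$ and all minima $m$. Let
\[
Y_m(x)=h^{-n/4}e^{-a_1|x-m|^2/h},\qquad Y_{m,\theta}=U_\theta Y_m,\qquad K_\theta=\sum_m[Y_{m,\theta},\cdot\,]\,Y_{m,\theta}.
\]
The operator $K=K_0\ge0$ fills the wells. We write
\[
R_K(z,\theta)=(P(\theta)+K_\theta-z)^{-1},\qquad R_K(z)=R_K(z,0).
\]
We use the weights $\varpi=\w x^{-\min(\rho,1)}$ and $\varpi_s=(\varpi^2+s)^{1/2}$, the angles $\vp_0=h^{\nu-2}$ and $\vp=h\vp_0$, and the sets
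\[
\Omega=\{0<|z|<2h^{\nu'},\ -h^\nu<\arg z<\tfrac{5\pi}4\},\qquad D_s=\{|z+s|\le\tfrac s2\}\subset\Omega,
\]
where $0<s\le h^{\nu'}$. We first choose $\nu$ large, then $\nu'$ large, then $h$ small. The exponents implicit in $\lesssim$ never depend on $\nu'$. Those in Lemma \ref{lem-hardy}, and those in error terms carrying a factor $\vp_0$, do not depend on $\nu$ either. Such error terms can therefore be absorbed.

\begin{theorem}\label{th-res}
There exists $\ep\in\,]0,\frac12[$ with the following properties.

{\rm (a)} For $z\in D_s$ and $|\theta|\le\vp_0$, $R_K(z,\theta)$ exists. If $\vartheta(x)$ is real, bounded and Lipschitz, with $|\na\vartheta|\le\vp_0\varpi_s$, then $u=e^\vartheta R_K(z,\theta)e^{-\vartheta}f$ satisfies, uniformly in $\vartheta$,
\begin{equation}\label{neg}
\|au\|+\|\varpi_su\|+\|\na u_0\|_{H^{-1}}\lesssim\|\varpi_s^{-1}f\| .
\end{equation}

{\rm (b)} For $z\in D_s$, $\|R_K(z)\varpi^2\|+\|\varpi^2R_K(z)\|\lesssim s^{(\ep-1)/2}$.

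{\rm (c)} For $z\in\Omega$, $R_K(z,i\vp)$ exists and $\|R_K(z,i\vp)\|\lesssim|z|^{-1}$.

{\rm (d)} In case {\rm (S)}, $\|R_K(z,i\vp)-(-he^{-2i\vp}\Delta_x-z)^{-1}\Pi\|\lesssim|z|^{\ep/2-1}$ for $z\in\Omega$.
\end{theorem}

By truncation, the bound on $\|\varpi_su\|$ in \eqref{neg} extends to unbounded $\vartheta\ge0$. The proof rests on two lemmas about the operator
\[
S_\theta=d_\theta^t\cdot d_\theta+K_\theta=-he^{-2\theta}\Delta+\mathcal V(e^\theta x)+K_\theta,\qquad \mathcal V=\frac{\na V\cdot\na V}{4h}-\frac{\Delta V}2,
\]
in $L^2(\bR^n_x)$. By \eqref{ass} and Cauchy's inequalities, $|(\partial^\alpha\na V)(e^\theta x)|\le C_\alpha\w x^{-\rho-|\alpha|}$. In particular $|\mathcal V(e^\theta x)|\lesssim\varpi^2$.

\begin{lemma}\label{lem-hardy}
Let $Q(p)=\|dp\|^2+\w{p,Kp}$. For $p\in H^1(\bR^n)$,
\begin{equation}\label{hardy}
Q(p)\ge ch\|\varpi p\|^2,\qquad \|\na p\|^2\lesssim Q(p).
\end{equation}
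For $p\in L^2(\bR^n)$,
\begin{equation}\label{lions}
\|\varpi p\|+\|\na p\|_{H^{-1}}\lesssim\|dp\|_{H^{-1}}+\w{p,Kp}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_0^2+\chi_1^2=1$ be a smooth partition of unity, with $\chi_0=1$ on the ball $B_{R_0}$ and $\chi_0$ supported in $B_{2R_0}$. Then
\[
\|dp\|^2\ge\|d(\chi_0p)\|^2+\|d(\chi_1p)\|^2-Ch\|p\|^2_{L^2(B_{2R_0})} .
\]
Modify $|\na V|^2$ outside $B_{2R_0}$ so that it has a positive lower bound there. By the harmonic approximation \cite[Chapter 11]{cfks}, the resulting operator $-h\Delta+\mathcal V$ has $N$ eigenvalues $o(1)$, and the rest of its spectrum lies above some $c>0$. The corresponding spectral subspace is $o(1)$-close to the span of the normalized Gaussian ground states at the minima. The matrix of scalar products of these Gaussians with the $Y_m$ tends to an invertible diagonal matrix. Hence $Q(\chi_0p)\ge c\|\chi_0p\|^2$.

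In case (L), integrating the virial condition from infinity gives $|\na V|\ge c|x|^{-\rho}$ for $|x|\ge R_0$, so $\mathcal V\ge c\varpi^2/h$ there. In case (S), let $\beta=(n-2)/2$. Expanding $\|(d+\sqrt h\beta x|x|^{-2})\chi_1p\|^2\ge0$ gives
\[
\|d(\chi_1p)\|^2\ge\int(h\beta^2-\beta x\cdot\na V)|x|^{-2}|\chi_1p|^2dx .
\]
In both cases $\|d(\chi_1p)\|^2\ge ch\|\varpi\chi_1p\|^2+c\|\chi_1p\|^2_{L^2(B_{2R_0})}$. Since $\w{Y_m,(1-\chi_0)p}=O(e^{-c/h})\|\varpi p\|$ and $|\na V|\le C\varpi$, we obtain \eqref{hardy}.

For $g\in L^2$ and $0<t<1$, solve $(S_0+t)q=\varpi g$. By \eqref{hardy}, $Q(q)+t\|q\|^2\lesssim\|g\|^2$. The equation then gives $\|\Delta q\|\lesssim\|g\|$, so $\|dq\|_{H^1}\lesssim\|g\|$. Letting $t\to0$ in
\[
\w{g,\varpi p}=\w{dq,dp}+\w{q,Kp}+t\w{q,p}
\]
we obtain the bound on $\|\varpi p\|$ in \eqref{lions}. The bound on $\na p$ follows from it.
\end{proof}

Let $W=\min(1,\varpi/\varpi|_{|x|=R_0})^\ep$. Then $W\asymp\varpi^\ep$, $|\na W|\le\ep\varpi W$, and $W=1$ near the minima. We fix $\ep\in\,]0,\frac12[$ with $\ep^2\le c/2$, where $c$ is the constant in \eqref{hardy}. In case (S) we also require $2\ep\le\rho-1$, so that $|\mathcal V(e^\theta x)|\lesssim\varpi^2W^2$.

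\begin{lemma}\label{lem-scalar}
Let $\theta=i\vp$ and $z\in\Omega$, or $\theta=0$ and $z\in D_s$. Then $S_\theta-z:H^2\to L^2$ is invertible, and $p=(S_\theta-z)^{-1}g$ satisfies
\begin{equation}\label{scalar}
\begin{aligned}
|z|\,\|p\|&+|z|^{1/2}\big(\|\varpi p\|+\|\na p\|\big)\\
&+|z|^{(1-\ep)/2}\big(\|\varpi Wp\|+\|W\na p\|+\|\na^2p\|\big)\lesssim\|g\| .
\end{aligned}
\end{equation}
In case {\rm (S)}, \eqref{scalar} also holds for $p=(-he^{-2\theta}\Delta-z)^{-1}g$.
\end{lemma}

\begin{proof}
Let $p\in H^2$ and $g=(S_\theta-z)p$. Set
\[
X=\|\varpi Wp\|+\|W\na p\|,\qquad X'=\|p\|+|z|^{-1}\|g\| .
\]
Integration by parts gives
\[
\Re\w{W^2p,S_\theta p}=Q(Wp)-h\|p\na W\|^2+\widetilde O(\vp_0+e^{-c/h})X^2 .
\]
By \eqref{hardy} and the choice of $\ep$, it follows that $X^2\lesssim|z|\|Wp\|^2+\|W^2p\|\|g\|$. With $t=\ep/(1+\ep)$, H\"older's inequality gives $\|W^jp\|\le CX^{jt}\|p\|^{1-jt}$ for $j=1,2$. Thus $X^2\lesssim|z|X^{2t}X'^{\,2-2t}$, that is,
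\begin{equation}\label{gain}
X\lesssim|z|^{(1+\ep)/2}X' .
\end{equation}
The same computation without $W$ gives
\begin{equation}\label{repart}
\|\varpi p\|^2+\|\na p\|^2\lesssim\Re\w{p,S_\theta p}=\Re z\,\|p\|^2+\Re\w{p,g}.
\end{equation}

We claim that $|z|\|p\|\lesssim\|g\|$. For $|\arg z-\pi|\le\pi/4$ this follows from \eqref{repart}. Otherwise $\theta=i\vp$ and $-h\vp<\arg z<3\pi/4$. For a fixed $\kappa\in\,]0,1]$,
\begin{align*}
-\Im\big(e^{i\kappa\vp}\w{p,g}\big)={}&h\sin((2-\kappa)\vp)\|\na p\|^2+|z|\sin(\arg z+\kappa\vp)\|p\|^2\\
&-\Im\big(e^{i\kappa\vp}\w{p,(\mathcal V(e^{i\vp}x)+K_\theta)p}\big).
\end{align*}
In case (S) the last term is $\widetilde O(X^2)$. In case (L) this is true for the contributions of $K_\theta$ and of $B_{R_0}$. For $|x|\ge R_0$ and $\kappa$ small, the virial condition gives
\[
\Im\big(e^{i\kappa\vp}\mathcal V(e^{i\vp}x)\big)=\vp(\kappa\mathcal V+x\cdot\na\mathcal V)+O(\vp^2h^{-1}\varpi^2)\le0 .
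\]
In both cases, using \eqref{gain},
\[
\vp|z|\|p\|^2\lesssim\|p\|\|g\|+|z|^{1+\ep}\|p\|^2+|z|^{\ep-1}\|g\|^2 .
\]
For $\nu'$ large the middle term on the right is absorbed, and the claim follows.

The claim, \eqref{gain}, \eqref{repart} and the bound $\|\Delta p\|\lesssim\|g\|+|z|\|p\|+X$ give \eqref{scalar}. Since $S_\theta-z$ is Fredholm of index zero, it is invertible. The last assertion follows from the Fourier transform and Hardy's inequalities $\||x|^{-r}p\|\le C\||D|^rp\|$ with $r=\ep,1,1+\ep$. These hold because $1+\ep<n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-res}]
The operators considered are Fredholm of index zero, so a priori estimates suffice. Let $|z|\le1$ and $\zeta=e^\theta z$. One has
\[
e^{\theta+\vartheta}(P(\theta)+K_\theta-z)e^{-\vartheta}=e^\theta H_0+a^*\cdot(d+b)-(d^*+b')\cdot a+K+K'-\zeta .
\]
Here $b,b'$ are functions of $x$ with $|b|+|b'|\lesssim\vp_0\varpi_s$, and $K'=\Pi K'\Pi$ satisfies $\|\varpi^{-1}K'\varpi^{-1}\|\lesssim\vp_0$. Let $f$ be the image of $u\in\mathcal D$ under this operator, and let $X^2=\|au\|^2+\|\varpi_su\|^2$. As $a^*\cdot d-d^*\cdot a$ is antisymmetric,
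\begin{equation}\label{energy}
\|au\|^2+\w{u,Ku}-\Re\zeta\,\|u\|^2\le|\w{u,f}|+\widetilde O(\vp_0)X^2 .
\end{equation}
The first moment of the equation is
\[
f_1=(e^\theta-\zeta)u_1+(d+b)u_0-(d^*+b')\cdot u_2 .
\]
It controls $\|du_0\|_{H^{-1}}$, and \eqref{lions} gives
\begin{equation}\label{macro}
\|\varpi u\|+\|\na u_0\|_{H^{-1}}\lesssim\|au\|+\w{u,Ku}^{1/2}+\|f\|+\vp_0X .
\end{equation}
If $z\in D_s$, then $-\Re\zeta\ge s/4$. Hence $X^2+\w{u,Ku}\lesssim X\|\varpi_s^{-1}f\|+\|f\|^2+\vp_0X^2$, which proves (a).

Now let $\vartheta=0$, let $(\theta,z)$ be as in Lemma \ref{lem-scalar}, and set $f=(P(\theta)+K_\theta-z)u$. In this case \eqref{energy} and \eqref{macro} hold with $\varpi$ in place of $\varpi_s$, so that
\begin{equation}\label{micro}
\|au\|+\|\varpi u\|\lesssim|z|^{1/2}\|u\|+|z|^{-1/2}\|f\| .
\end{equation}
The first two moment equations are
\[
f_0=(K_\theta-z)u_0-d_\theta^t\cdot u_1,\qquad f_1=(1-z)u_1+d_\theta u_0-d_\theta^t\cdot u_2 .
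\]
Pairing $f_0+d_\theta^t\cdot f_1$ with $p\in H^2$, we get
\begin{equation}\label{dual}
\int u_0\,(S_\theta-z)p\,dx=\int\big(pf_0+d_\theta p\cdot(f_1+zu_1)+(d_\theta\otimes d_\theta\,p):u_2\big)dx .
\end{equation}
Moreover $\|Wd_\theta p\|+\|d_\theta\otimes d_\theta\,p\|\lesssim\|\varpi Wp\|+\|W\na p\|+\|\na^2p\|$.

Take $p=(S_\theta-z)^{-1}\bar u_0$. By \eqref{scalar},
\[
\|u_0\|\lesssim|z|^{-1}\|f\|+|z|^{(\ep-1)/2}\|au\| .
\]
With \eqref{micro} this gives $\|u\|\lesssim|z|^{-1}\|f\|+|z|^{\ep/2}\|u\|$, and (c) follows. The same choice of $p$ also gives
\[
\|u_0\|\lesssim|z|^{(\ep-1)/2}\big(\|\varpi^{-2}f\|+\|au\|\big).
\]
Together with (a), this proves the first bound in (b). The second one is its transpose.

For (d), take $p=(-he^{-2\theta}\Delta-z)^{-1}g$. By \eqref{micro} and (c), $\|au\|+\|\varpi u\|\lesssim|z|^{-1/2}\|f\|$. The contribution of $\mathcal V(e^\theta x)+K_\theta$ to the left side of \eqref{dual} is $\widetilde O(\|\varpi u\|\|\varpi Wp\|)$. Therefore \eqref{dual} and \eqref{scalar} give
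\[
\Big|\int(u_0g-pf_0)\,dx\Big|\lesssim|z|^{\ep/2-1}\|f\|\|g\| .
\]
Since $\|u-\Pi u\|\le C\|au\|$, this proves (d).
\end{proof}

\section{Quasimodes and the master equation}

Set $\varepsilon_m=h^{n/2}e^{-\sigma(m)/h}$, which is $0$ if $\sigma(m)=\infty$. For $\bc\in\bC^N$, let $f_\bc$ be the restriction of $\sum_m\bc_m1_{\vO_m}$ to the set of minima. Let $j_y(m)=1_{\vO_m}(m_y^+)-1_{\vO_m}(m_y^-)$, with the convention $1_{\vO_m}(\infty)=0$.

\begin{lemma}\label{lem-top}
One has $\sigma(m)=\infty$ if and only if $V\to+\infty$ and $m$ is the first minimum. All other wells are bounded. The matrix of $\bc\mapsto\vE(f_\bc)$ has the entries
\begin{equation}\label{entries}
\sum_{y:\ V(y)=\sigma(m)=\sigma(m')}\kappa_y\,j_y(m)j_y(m')+O(e^{-c/h})\sqrt{\varepsilon_m\varepsilon_{m'}} .
\end{equation}
Moreover $\vE(f_\bc)\asymp\sum\varepsilon_m|\bc_m|^2$ and $\vM(f_\bc)\asymp\sum Z_m|\bc_m|^2$.
\end{lemma}

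\begin{proof}
Let $F$ be a bounded component of $\{V<t\}$. In case (S), $F\subset B_{R_0}$, because $V$ decreases along outgoing rays outside this ball. In case (L), the gradient descent line from $x\in F\setminus B_{R_0}$ stays in $F$ and converges to a critical point. Hence
\[
t>V(x)\ge\inf_{B_{R_0}}V+c\int_{R_0}^{|x|}r^{-\rho}dr .
\]
Each well is an increasing union of such sets $F$, so the first two assertions follow.

If $V(y)<\sigma(m)$, the sets $F_y^\pm$ are both contained in $\vO_m$ or both disjoint from it, so $j_y(m)=0$. Only saddles with $V(y)\ge\max(\sigma(m),\sigma(m'))$ contribute to the entry $(m,m')$, and this gives \eqref{entries}.

The main part of \eqref{entries} is block diagonal, with one block for each finite value $\sigma$ of $\sigma(m)$. We show that each block is positive definite. Otherwise some nonzero function $f=\sum_{\sigma(m)=\sigma}\bc_m1_{\vO_m}$ has no jump at the separating saddles of height $\sigma$. Take a component of $\{V<\sigma\}$ on which $f\ne0$, together with all components joined to it by chains of such saddles. All of them are wells with $\sigma(m)=\sigma$. By the Morse lemma, the union of their closures is compact and relatively open in $\{V\le\sigma\}$. So for small $\eta>0$, the component of $\{V<\sigma+\eta\}$ containing it is bounded and contains no further minimum. The first minimum $m$ in this union then has $\sigma(m)>\sigma$, a contradiction. This proves the estimate for $\vE$.

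Finally, $m$ is the first minimum in $\vO_m$. The matrix sending $(\sqrt{Z_m}\,\bc_m)$ to $(\sqrt{Z_m}\,f_\bc(m))$ is thus triangular, with unit diagonal and bounded entries. This gives the estimate for $\vM$.
\end{proof}

\begin{prop}\label{prop-qm}
There exist $\psi_m\in\mathcal D$ with $0\le\psi_m\le M$, compactly supported when $\sigma(m)<\infty$, such that
\begin{equation}\label{qm}
\begin{gathered}
\|\psi_m-1_{\vO_m}M\|^2\lesssim\varepsilon_m,\qquad \|\varpi^{-2}\psi_m\|^2\lesssim Z_m,\\
\|\varpi^{-2}P\psi_m\|^2=O(h^\infty)\varepsilon_m .
\end{gathered}
\end{equation}
Let $\Psi\bc=\sum\bc_m\psi_m$. The real symmetric matrices $A=[\Psi,P\Psi]$ and $B=[\Psi,\Psi]$ satisfy
\begin{equation}\label{AB}
A(\bc)=\vE(f_\bc)(1+O(h)),\qquad B(\bc)=\vM(f_\bc)(1+O(h)).
\end{equation}
\end{prop}

\begin{proof}
We follow the construction of \cite{blm}. If $\sigma(m)=\infty$, take $\psi_m=M$. Then $P\psi_m=0$, and \eqref{qm} holds because $V$ grows at least logarithmically.

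Let $H=V+|v|^2/2$ and $b=(v,v-\na V)$, and let $\Phi$ be the standard normal distribution function. One has $P(qM)=M(b\cdot\na-h\Delta_v)q$. Therefore
\[
P\big(\Phi(\ell/\sqrt h)M\big)=h^{-1/2}\Phi'(\ell/\sqrt h)\,w(\ell)M,\qquad w(\ell)=b\cdot\na\ell+\ell|\na_v\ell|^2-h\Delta_v\ell .
\]

\emph{The phase at a saddle.} Take orthonormal coordinates $X=(x,v)$ centred at $(y,0)$, with $x_1$ along the unstable direction of $V''(y)$, and write $\mu=\mu_y$. Let $b_1$ be the linear part of $b$, and let
\[
\ell_1=\sqrt\mu\,\big((1+\mu)x_1-v_1\big).
\]
Since $\mu(1+\mu)=\omega_y^2$, one has $b_1\cdot\na\ell_1=-\mu\ell_1$ and $|\na_v\ell_1|^2=\mu$. Give $X$ the weight $1$ and $h$ the weight $2$, and look for a formal solution $\ell=\sum_{k\ge1}\ell_k$ of $w(\ell)=0$, with $\ell_k$ a polynomial of weight $k$. For $k\ge2$ the equation prescribes
\[
\big(b_1\cdot\na+2\ell_1\na_v\ell_1\cdot\na_v+\mu-h\Delta_v\big)\ell_k
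\]
in terms of $\ell_1,\dots,\ell_{k-1}$. All eigenvalues of $b_1$ other than $-\mu$ have positive real parts. Adding the second vector field replaces $-\mu$ by $\mu$ and leaves the others unchanged. The term $h\Delta_v$ raises the power of $h$. So the operator above is invertible on polynomials of weight $k$.

By Borel's lemma there is a smooth real function $\ell_y(X,h)$ with $w(\ell_y)=O((|X|^2+h)^\infty)$. Let $\ell_y^0=\ell_y(\cdot,0)$. In the variables $(x_1,v_1)$, the Hessian of $H+\ell_1^2$ has the diagonal entry $1+2\mu$ and the determinant $\omega_y^2$. Hence the full Hessian has determinant $|\det V''(y)|$, and near $0$
\begin{equation}\label{convex}
H+(\ell_y^0)^2\ge V(y)+c|X|^2 .
\end{equation}
In particular $\ell_y^0$ does not vanish on $\{H\le V(y)\}\setminus\{0\}$ near $0$, and it has opposite signs on the two local components of this set. Let $0\le\chi_y\le1$ be a smooth cutoff supported in a small ball $\{|X|<\delta\}$ and equal to $1$ on $\mathcal B_y=\{|X|<\delta/2\}$. Laplace's method gives
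\begin{equation}\label{cap}
h\int\chi_y^2\,|\na_v\Phi(\ell_y/\sqrt h)|^2M^2\,dxdv=\kappa_y(1+O(h)).
\end{equation}

\emph{Gluing.} Let $\sigma=\sigma(m)<\infty$. Let $F_1$ be the closure of $\{x\in\vO_m,\ H<\sigma\}$, and $F_2$ the closure of $\{H\le\sigma\}\setminus F_1$. By the Morse lemma, $F_1\cap F_2$ consists of the points $(y,0)$ with $y$ a separating saddle in $\partial\vO_m$. Sums and unions below run over these $y$. Choose $\chi\in C_0^\infty(\bR^{2n};[0,1])$ equal to $1$ near $F_1\setminus\bigcup\mathcal B_y$ and to $0$ near $F_2\setminus\bigcup\mathcal B_y$. Set
\[
\psi_m=q_mM,\qquad q_m=\chi+\sum_y\chi_y\big(\Phi(\pm\ell_y/\sqrt h)-\chi\big),
\]
with the signs chosen so that $\pm\ell_y^0\ge0$ on $F_1$ near $(y,0)$.

On $\{H<\sigma\}$ one has $|q_m-1_{F_1}|\le C\sum\chi_ye^{-(\ell_y^0)^2/2h}$. With \eqref{convex}, this gives the first two bounds in \eqref{qm}. Next let $\eta>0$ be small. On $\{H\le\sigma+\eta\}\setminus\bigcup\mathcal B_y$, the function $\chi$ is locally constant, and it equals $1_{\{\pm\ell_y^0>0\}}$ on the support of $\chi_y$. It follows from \eqref{convex} that outside $\bigcup\mathcal B_y$ the first and second derivatives of $q_m$, multiplied by $M$, are $O(e^{-(\sigma+c)/2h})$. Inside $\mathcal B_y$ we use the equation for $\ell_y$ and \eqref{convex}. This proves the last bound in \eqref{qm}.

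By \eqref{qm}, $\|J\psi_m-\psi_m\|^2\lesssim\varepsilon_m$. Hence $A_{mm'}=\w{\psi_m,P\psi_{m'}}+O(h^\infty)\sqrt{\varepsilon_m\varepsilon_{m'}}$. Since $A$ is symmetric, we may replace $P$ here by its symmetric part $H_0$:
\[
A_{mm'}=h\int\na_vq_m\cdot\na_vq_{m'}\,M^2\,dxdv+O(h^\infty)\sqrt{\varepsilon_m\varepsilon_{m'}} .
\]
By \eqref{cap}, this equals \eqref{entries} up to $O(h)\sqrt{\varepsilon_m\varepsilon_{m'}}$. Likewise
\[
B_{mm'}=\int_{\vO_m\cap\vO_{m'}}e^{-V/h}dx+O(e^{-c/h})\sqrt{Z_mZ_{m'}} .
\]
Two wells are either nested or disjoint, so Laplace's method and Lemma \ref{lem-top} give \eqref{AB}.
\end{proof}

\section{Resonances in the low-temperature limit}

In this section and the next, $\theta=i\vp$ unless otherwise stated. We regard $Y=(Y_m)$ and $Y_\theta=(Y_{m,\theta})$ as maps from $\bC^N$ to $L^2$. By Theorem \ref{th-res}(c), the symmetric matrix
\[
G(z)=[Y_\theta,R_K(z,\theta)Y_\theta]
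\]
is holomorphic in $\Omega$. By the Weinstein-Aronszajn formula \cite[Section IV.6]{k}, the eigenvalues of $P(\theta)$ in $\Omega$ are the zeros of $\det(1-G(z))$, with the same multiplicities. For $z\in D_s$, the expression defining $G(z)$ is holomorphic in the strip $|\Im\theta|<\vp_0$, by Theorem \ref{th-res}(a), and it is constant for real $\theta$. Thus $G(z)=[Y,R_K(z)Y]$ on $D_s$. In particular $G$ is real on the negative axis.

Define the real matrices $\Lambda=[Y,\Psi]$ and $A_s=A-[P\Psi,R_K(-s)P\Psi]$, and set
\[
E(z)=\Lambda^t(1-G(z))\Lambda,\qquad |\bc|_s^2=A(\bc)+sB(\bc).
\]
By \eqref{neg} and \eqref{qm}, $A_s(\bc)=A(\bc)(1+O(h^\infty))$. We say that a matrix $F$ is $\widetilde O_s(\eta)$ if $|\bc'\cdot F\bc|\lesssim\eta|\bc|_s|\bc'|_s$ for all $\bc,\bc'$.

\begin{prop}\label{prop-eff}
One has
\begin{align}
E(z)&=A_s-zB+\widetilde O_s(s^\ep),&&z\in D_s,\label{eff1}\\
E(z)&=A_s-zB+\widetilde O_s(s^{\ep/2}),&&z\in\Omega,\quad s/2\le|z|\le2s.\label{eff2}
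\end{align}
\end{prop}

\begin{proof}
Let $r(z)=(P-z)\Psi$. Since $K\Psi=Y\Lambda$,
\begin{equation}\label{YL}
Y\Lambda=(P+K-z)\Psi-r(z).
\end{equation}
Inserting this twice in $\Lambda^tG\Lambda$ gives
\[
E(z)=A-zB-[r(z),R_K(z)r(z)],\qquad z\in D_s .
\]
By \eqref{qm}, $\|\varpi^{-2}P\Psi\bc\|\lesssim|\bc|_s$ and $\|\varpi^{-2}z\Psi\bc\|\lesssim s^{1/2}|\bc|_s$. By Theorem \ref{th-res}(a), (b) and the resolvent identity,
\[
\|\varpi R_K(z)\varpi\|\lesssim1,\qquad \|\varpi^2(R_K(z)-R_K(-s))\varpi^2\|\lesssim s^\ep .
\]
These bounds prove \eqref{eff1}.

To leave $D_s$, set $T=sR_K(-s)$ and $T_\theta=sR_K(-s,\theta)$. Iterating the resolvent identity gives, for $k\ge1$ and $z\in\Omega$,
\begin{equation}\label{taylor}
G(z)=\sum_{j<2k}\frac{G^{(j)}(-s)}{j!}(z+s)^j+\Big(1+\frac zs\Big)^{2k}\big[T_\theta^kY_\theta,R_K(z,\theta)T_\theta^kY_\theta\big].
\end{equation}
For $\mathbf b\in\bC^N$, the function $\theta\mapsto T_\theta^kY_\theta\mathbf b$ is holomorphic in the strip $0\le\Im\theta\le\vp_0$. Its norm depends only on $\Im\theta$, and is at most $(Ch^{-C})^k|\mathbf b|$ by \eqref{neg}. As $\vp=h\vp_0$, the three lines theorem gives, uniformly in $k\ge1$,
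\begin{equation}\label{three}
\|T_{i\vp}^kY_{i\vp}\mathbf b\|\le2^k\,\|T^kY\mathbf b\|^{1-h}\,|\mathbf b|^h .
\end{equation}

Take $k=2$ and $\mathbf b=\Lambda\bc$, so that $|\mathbf b|\lesssim B(\bc)^{1/2}\le s^{-1/2}|\bc|_s$. By \eqref{YL}, $T^2Y\Lambda=sT\Psi-T^2r(-s)$. Theorem \ref{th-res}(b) then gives $\|T^2Y\Lambda\bc\|\lesssim s^{(1+\ep)/2}|\bc|_s$. By \eqref{three},
\[
\|T_\theta^2Y_\theta\Lambda\bc\|\lesssim s^{1/2+\ep/4}|\bc|_s .
\]
Now \eqref{taylor} and Theorem \ref{th-res}(c) show that $E(z)$ differs from its Taylor polynomial of degree $3$ at $-s$ by $\widetilde O_s(s^{\ep/2})$. By \eqref{eff1} and Cauchy's inequalities, this polynomial is $A_s-zB+\widetilde O_s(s^\ep)$ for $|z|\le2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(a) Let $\lambda_j'$ be the nonzero eigenvalues of $A$ with respect to $B$. By \eqref{AB} and the min-max principle, there are $N'$ of them, and $\lambda_j'=\lambda_j(1+O(h))$. Apply \eqref{eff2} with $s=|z|<h^{\nu'}$. If $\nu'$ is large, then
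\[
|\bc'\cdot(E(z)-A+zB)\bc|\le h^{\nu+2}|\bc|_s|\bc'|_s .
\]
In an eigenbasis normalized for $|\cdot|_s$, the matrix $A-zB$ is diagonal. Its entries are $(\lambda_j'-z)/(\lambda_j'+|z|)$, together with $-z/|z|$ if $N'<N$. Hence for $0\le t\le1$ the matrix $tE(z)+(1-t)(A-zB)$ is invertible outside the discs $|z-\lambda_j'|\le h^{\nu+1}\lambda_j'$. These discs are compactly contained in $\Omega\cap\{|z|<h^{\nu'}\}$. By the argument principle, each component of their union contains as many zeros of $\det E$ as numbers $\lambda_j'$. Since $\det E=(\det\Lambda)^2\det(1-G)$, the matrix $\Lambda$ is invertible, and these zeros are exactly the eigenvalues $z_j$ of $P(\theta)$ in this region.

Suppose that $\Im z_j>0$. Then $Pu=z_ju$ for some $u\ne0$. The part of $u$ which is odd in $v$ has norm at most $\|au\|$, and $\|au\|^2=\Re z_j\|u\|^2$. Therefore $\w{u,Ju}\ge(1-2\Re z_j)\|u\|^2>0$. But $\w{u,JPu}=z_j\w{u,Ju}$ is real, because $JP$ is symmetric. This is a contradiction, so all the $z_j$ are resonances.

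Let $z=z_j$, $s=\Re z$, and $E(z)\bc=0$ with $\bc\ne0$. By \eqref{eff2},
\[
A_s(\bc)-zB(\bc)=\widetilde O(s^{\ep/2})|\bc|_s^2 .
\]
Taking real and then imaginary parts, we obtain
\begin{equation}\label{null}
|\bc|_s^2\le3sB(\bc),\qquad |\Im z|\lesssim s^{1+\ep/2}.
\end{equation}
This proves (a).

(b) Keep $s=\Re z_j$. By \eqref{eff2} and the diagonalization used above, $A_s$ has an eigenvalue $\lambda=s+\widetilde O(s^{1+\ep/2})$ with respect to $B$. Let $\bc$ now denote a corresponding real eigenvector with $B(\bc)=1$. Set
\[
r=(P-\lambda)\Psi\bc,\qquad R=R_K(-s),\qquad u=\Psi\bc-Rr .
\]
Then $\|\varpi^{-2}r\|\lesssim s^{1/2}$, so $\|Rr\|\lesssim s^{\ep/2}$ by Theorem \ref{th-res}(b). Moreover
\[
(P-\lambda)u=(s+\lambda)Rr+Y\mathbf e,\qquad \mathbf e=[Y,Rr].
\]
From \eqref{YL} and $(A_s-\lambda B)\bc=0$ we get
\[
\Lambda^t\mathbf e=\lambda[P\Psi,R\Psi\bc]-s[\Psi,Rr].
\]
As $A\le e^{-c/h}B$, it follows that $|\Lambda\bc'\cdot\mathbf e|\le se^{-c/h}B(\bc')^{1/2}$ for all $\bc'$, with a smaller $c$. On the other hand, \eqref{qm} and \eqref{neg} give
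\[
B(\bc')^{1/2}\lesssim\|\varpi\Psi\bc'\|\lesssim|\Lambda\bc'|+e^{-c/h}B(\bc')^{1/2},
\]
so $B(\bc')^{1/2}\lesssim|\Lambda\bc'|$. Thus $|\mathbf e|\lesssim se^{-c/h}$. Since $e^{-tP}$ is a contraction, Duhamel's formula yields
\[
\|e^{-tP}u-e^{-t\lambda}u\|\le\lambda^{-1}\|(P-\lambda)u\|=O(e^{-c/h}),\qquad t\ge0 .
\]
Finally $\|u-\sum\bc_m1_{\vO_m}M\|=O(e^{-c/h})$, $\|u\|\asymp1$, and $\sup_t|e^{-t\lambda}-e^{-ts}|\lesssim s^{\ep/2}$. This proves (b).
\end{proof}

\section{Widths of the resonances}

Let $z$ be one of the resonances, $\lambda=\Re z$, and $E(z)\bc=0$ with $\bc\ne0$. Apply Cauchy's inequality to the remainder in \eqref{eff2}, in the disc of centre $\lambda$ and radius $h^\nu\lambda/2$. By \eqref{null}, we get $\bar\bc\cdot E'\bc=-B(\bc)(1+O(h))$ on the segment from $\lambda$ to $z$. Integration along this segment gives
\begin{equation}\label{imz}
\bar\bc\cdot(\Im E(\lambda))\,\bc=\Im z\;B(\bc)\,(1+O(h)).
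\end{equation}
The polynomial in \eqref{taylor} has real coefficients. Therefore, for all $s$ and $k$,
\begin{equation}\label{imE}
\Im E(\lambda)=-\Big(1+\frac\lambda s\Big)^{2k}\Lambda^t\,\Im\big[T_\theta^kY_\theta,R_K(\lambda,\theta)T_\theta^kY_\theta\big]\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
Here $N=1$, and we drop the index $m$. Since $V\to0$ and there is only one minimum, $V\ge\min(0,V(m))$. Also $\sigma\ge\min_{|x|=R_0}V>0$, so that $\lambda(1+Z)=O(e^{-c/h})$. By \eqref{qm} and the choice of $a_1$,
\[
[Y,M]=\Lambda(1+O(e^{-c/h})),\qquad \Lambda\asymp\sqrt Z .
\]
Let $\delta>0$ be small and independent of $h$, and set
\[
s=\lambda^{1-\delta},\qquad \alpha=\frac{\lambda Z}\Lambda,\qquad g^j=T^jY,\qquad R_1=\lambda^{-\delta}.
\]
We show that for large fixed $k$, the function $g^k$ acts on waves of energy $\lambda$ as a point source of strength $\alpha$. Constants may now depend on $\delta$, $j$ and $k$. We shall use that $A_s=\lambda Z(1+O(h))$ and $B=Z(1+O(h))$, and that by \eqref{eff1}
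\begin{equation}\label{Et}
E(-t)=A_s+tB+\widetilde O(s^{1+\ep}Z),\qquad |t-s|\le s/2 .
\end{equation}
For small $\delta$, the last term is $O(e^{-c/h})\lambda Z$.

\emph{Step 1: total mass.} By \eqref{neg} with $\vartheta=\vp_0\sqrt s\,|x|$,
\begin{equation}\label{tail}
\|e^{\vp_0\sqrt s|x|}g^j\|\lesssim1 .
\end{equation}
We may therefore pair the equation $(P+K+s)g^j=sg^{j-1}$ with $M$. Since $PM=0$, this gives
\[
[g^j,M]=[g^{j-1},M]-[Y,M]\,\frac{s^{j-1}G^{(j-1)}(-s)}{(j-1)!}.
\]
Thus $[g^k,M]/[Y,M]$ is the value at $0$ of the Taylor polynomial of degree $k-1$ of $1-G=E/\Lambda^2$ at $-s$. By \eqref{Et} and Cauchy's inequalities,
\begin{equation}\label{mass}
[g^k,M]=\alpha(1+O(h)),\qquad k\ge2 .
\end{equation}

\emph{Step 2: mass outside the well.} For $|t-s|\le s/2$,
\[
R_K(-t)Y=(1-G(-t))(P+t)^{-1}Y .
\]
By \eqref{Et}, $|1-G(-t)|\asymp s$, and $1-G(-t)>0$ for real $t$. The semigroup $e^{-tP}$ preserves positivity, for instance by Trotter's formula. Hence $|(P+t)^{-1}Y|\le(P+s/2)^{-1}Y$ pointwise. Cauchy's formula in $t$ now gives
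\[
|g^j|\le C_j\,g^*\quad(j\ge1),\qquad g^*=\tfrac s2R_K(-\tfrac s2)Y\ge0 .
\]
As in Step 1, $[g^*,M]=[Y,M]E(-s/2)/\Lambda^2$. By \eqref{YL} and \eqref{neg}, $\Lambda[g^*,\psi]=\frac s2B+\widetilde O(s^{3/2}Z)$. The terms $\frac s2B$ cancel when we subtract, and for small $\delta$
\[
\Lambda[g^*,M-\psi]=A_s+\widetilde O(s^\ep+e^{-c/h})\,sZ=O(\lambda Z).
\]
Here $c$ does not depend on $\delta$. Recall that $0\le\psi\le M$ and that $\psi$ has a fixed compact support. For $|x|\ge R_1$ one has $e^{-V/2h}=1+\widetilde O(\lambda^{\delta(\rho-1)})$. Consequently
\begin{equation}\label{L1}
\int_{|x|\ge R_1}|g_0^j|\,dx\le C_j\,\alpha,\qquad j\ge1 .
\end{equation}

\emph{Step 3: the $L^2$ norm.} By \eqref{neg},
\begin{equation}\label{rec}
\|ag^j\|+\|\varpi g^j\|+\|\na g_0^j\|_{H^{-1}}\lesssim s^{1/2}\|g^{j-1}\| .
\end{equation}
This bounds each of the following by $\widetilde O(\lambda^{\delta/2})\|g^{j-1}\|$ in $L^2$: the function $g^j-\Pi g^j$, the function $1_{B_{R_1}}g_0^j$, and the part of $g_0^j$ with frequencies $|\xi|\ge\lambda^{1/2-\delta}$. What remains is the low-frequency part of $1_{\{|x|\ge R_1\}}g_0^j$. Its Fourier transform is $O(\alpha)$ by \eqref{L1}. Hence
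\[
\|g^j\|\lesssim\lambda^{n/4-n\delta/2}\alpha+\lambda^{\delta/2}\|g^{j-1}\| .
\]
Now $e^{-C/h}\le\lambda\le e^{-c/h}$ and $\alpha\ge e^{-C/h}$. So we can fix $k\ge2$, independent of $h$, such that
\begin{equation}\label{L2}
\|g^{k-1}\|+\|g^k\|+\|T_\theta^kY_\theta\|\lesssim\lambda^{n/4-n\delta/2}\alpha .
\end{equation}
The bound on the last term follows from \eqref{three}.

\emph{Step 4: the Fourier transform on the energy shell.} Let $\widehat g(\xi)=\int e^{-ix\cdot\xi}g_0^k\,dx$. For $h|\xi|^2=\lambda$, consider
\[
\widehat g(\xi)-[g^k,M]=\int\big(e^{-ix\cdot\xi}-e^{-V/2h}\big)g_0^k\,dx .
\]
By \eqref{rec} and \eqref{L2}, the ball $B_{R_1}$ contributes $\widetilde O\big(R_1^{1+n/2}(1+Z)^{1/2}s^{1/2}\alpha\big)$. This is $O(e^{-c/h})\alpha$ for small $\delta$. Let $R_2=\lambda^{\delta/4-1/2}$. By \eqref{L1}, the region $R_1\le|x|\le R_2$ contributes $\widetilde O(\lambda^{\delta/4}+\lambda^{\delta(\rho-1)})\alpha$. The region $|x|\ge R_2$ gives a doubly exponentially small contribution, by \eqref{tail}, because $\sqrt sR_2=\lambda^{-\delta/4}$. With \eqref{mass} we conclude that
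\begin{equation}\label{shell}
\widehat g(\xi)=\alpha(1+O(h)),\qquad h|\xi|^2=\lambda .
\end{equation}

\emph{Step 5: conclusion.} By Theorem \ref{th-res}(d) and \eqref{L2}, the bracket in \eqref{imE} equals
\[
I(\lambda)+\widetilde O(\lambda^{n/2-1+\ep/2-n\delta})\alpha^2,
\]
where $I(\zeta)=[T_\theta^kY_\theta,(-he^{-2\theta}\Delta-\zeta)^{-1}\Pi\,T_\theta^kY_\theta]$. We take $\delta<\ep/2n$. For $\zeta<0$, $I(\zeta)$ does not depend on $\theta$. Since $g^k$ is real,
\[
I(\zeta)=(2\pi)^{-n}\int\frac{|\widehat g(\xi)|^2}{h|\xi|^2-\zeta}\,d\xi
\]
for $\zeta<0$, and by analytic continuation for $\Im\zeta>0$. The function $\widehat g$ is continuous by \eqref{tail}. Letting $\zeta\to\lambda$ and using \eqref{shell}, we get
\[
\Im I(\lambda)=\pi D_0(\lambda)\alpha^2(1+O(h)),\qquad D_0(\lambda)=\frac{\lambda^{n/2-1}}{(4\pi h)^{n/2}\,\Gamma(n/2)} .
\]
As $\lambda/s=\lambda^\delta$, \eqref{imE} gives $\Im E(\lambda)=-\pi D_0(\lambda)\lambda^2Z^2(1+O(h))$. By \eqref{imz},
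\[
\Im z=-\pi D_0(\lambda)\lambda^2Z\,(1+O(h)),
\]
which is the stated formula for $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(b)]
We use Gevrey-type bounds on the powers of the resolvent, as was done for Schr\"odinger operators in \cite{w3}. Take $s=\lambda$, and for $k\ge1$ set
\[
b=(2k/\vp_0)^{1/(1-\rho)},\qquad w=b+\w x .
\]
For $0\le t\le2k$, the function $\vartheta=t\log w$ satisfies $|\na\vartheta|\le2kb^{\rho-1}\w x^{-\rho}=\vp_0\varpi$. Since $\varpi\ge w^{-\rho}$, \eqref{neg} gives
\[
\|w^{2\rho j}Tf\|\le Ch^{-C}\lambda\,\|w^{2\rho(j+1)}f\|,\qquad 0\le j<k,
\]
with $C$ independent of $j$ and $k$. Also $w^{2\rho k}\le b^{2\rho k}e^{\w x}$, because $b\ge2k$. Therefore
\[
\|T^kY\|\le\beta^k,\qquad \beta=Ch^{-C}\lambda\,k^{2\rho/(1-\rho)} .
\]
Let $k$ be the largest integer for which $\beta\le1/48$. Then $k\ge h^{C'}\lambda^{-(1-\rho)/2\rho}$ for some $C'$. By \eqref{three}, $\|T_\theta^kY_\theta\|^2\le(4\beta)^k$. Since $|\Lambda\bc|^2\lesssim B(\bc)$, we deduce from \eqref{imz}, \eqref{imE} and Theorem \ref{th-res}(c) that
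\[
|\Im z|\lesssim\lambda^{-1}(16\beta)^k\le\lambda^{-1}3^{-k}.
\]
This proves the assertion.
\end{proof}

Some questions are not settled here. We have counted resonances only in a sector whose opening is a power of $h$. The golden rule is proved for one well, and in case (L) we give no lower bound on the widths. Short-range forces in dimensions one and two are not covered, because the Hardy inequality used in Lemma \ref{lem-hardy} is not available there.

\end{document}
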